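\documentclass{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\calR{\mathcal{R}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{deftheorem}{Deformation Theorem}
\newtheorem*{fintheorem}{Finiteness Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Regular operads with many operations and the Koszul deformation principle}
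\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bremner and Dotsenko found by computer that a parametrized one-relation operad which is regular in arity $4$ is regular in every arity. They asked for an explanation, and left open whether the Koszul deformation principle holds for operads. We prove that principle, and deduce that Koszul operads with given generators have only finitely many Hilbert series. We then explain the role of arity $4$ for quadratic operads with any number $m$ of binary operations whose relations are in general position. Such an operad satisfies $\dim\calP(4)\le 24m^3$, and if equality holds, it is Koszul and regular in every arity. The extremal operads carry a trace invariant equal to $0$ or $1$, and those with invariant $1$ are exactly the operads attached to Hopf algebras of dimension dividing $m$. No computer calculations are used.
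\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A parametrized one-relation operad, in the sense of Loday, has one binary operation and one identity, which expresses $(a_1a_2)a_3$ through the six right-normed products. Bremner and Dotsenko \cite{BD} showed that only five such operads have regular representations as components: the left-nilpotent, associative, Leibniz, Zinbiel and Poisson operads. Their proof is a computer calculation in arity $4$. Regularity in higher arities is then read off from the list of solutions. They asked why arity $4$ should be enough, and pointed out that no operadic version was known of the deformation principle for Koszul algebras, in which the corresponding degree plays the same role.

We prove the deformation principle for operads, and we study the first question for an arbitrary number of operations. Unless stated otherwise, the ground field $\FF$ is algebraically closed of characteristic $0$.

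\begin{definition}
An operad $\calP$ generated by a $2m$-dimensional space of binary operations is \emph{regular} if $\calP(n)$ is a free $\FF S_n$-module of rank $m^{n-1}$ for every $n\ge1$.
\end{definition}

\begin{definition}\label{def:gp}
Let $\calP$ be generated by $W=\calP(2)$, where $0<d=\dim W<\infty$. For $\{i,j,k\}=\{1,2,3\}$, let $C_k\subseteq\calP(3)$ be the span of the operations $u(v(a_i,a_j),a_k)$ with $u,v\in W$. We say that $\calP$ is \emph{in general position} if $\dim C_k=d^2$ and
\[
\calP(3)=(C_1\cap C_2)\oplus(C_2\cap C_3)\oplus(C_3\cap C_1).
\]
\end{definition}

In that case $C_3=(C_3\cap C_1)\oplus(C_3\cap C_2)$, and the two summands have equal dimensions. Hence $d=2m$ is even and $\dim\calP(3)=6m^2$. The first of the following examples explains the terminology.

\begin{example}\label{ex:LR}
Take operations $\circ_1,\dots,\circ_m$ without symmetry, and impose Loday's relations
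\begin{equation}\tag{LR}\label{LR}
(a_1\circ_i a_2)\circ_j a_3=\sum_{\sigma\in S_3}\sum_{k,l}x_{ij}^{kl}(\sigma)\,a_{\sigma(1)}\circ_k(a_{\sigma(2)}\circ_l a_{\sigma(3)})\qquad(1\le i,j\le m).
\end{equation}
For all values of the $6m^4$ parameters we have $\dim\calP(3)=6m^2$. General position then amounts to the open conditions $\dim C_i=4m^2$, $C_i+C_j=\calP(3)$ for $i\ne j$, and $C_1\cap C_2\cap C_3=0$. They hold for the relations $(a_1\circ_ia_2)\circ_ja_3=a_1\circ_i(a_2\circ_ja_3)$, and therefore on a dense Zariski open set of parameters.
\end{example}

\begin{example}\label{ex:Hopf}
Let $H$ be a Hopf algebra whose dimension divides $m$. Let $U$ be the direct sum of $m/\dim H$ copies of $H$, regarded as a left $H$-module and a right $H$-comodule. We denote by $\calP_{H,m}$ the operad with operations $\circ_u$, depending linearly on $u\in U$, and relations
\[
a_1\circ_u(a_2\circ_v a_3)=\sum(a_1\circ_{u_{(0)}}a_2)\circ_{u_{(1)}v}a_3 .
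\]
For $m=1$ this is the associative operad.
\end{example}

\begin{maintheorem}[Theorems \ref{th:arity4}, \ref{th:coherence} and \ref{th:classification}]
Let $\calP$ be a quadratic operad in general position with $\dim\calP(2)=2m$.
\begin{itemize}
\item[(i)] We have $\dim\calP(4)\le24m^3$.
\item[(ii)] If equality holds, then $\calP$ is regular and Koszul.
\item[(iii)] If equality holds, then a normalized trace $\varepsilon(\calP)$, computed in arity $3$, equals $0$ or $1$. The operads with $\varepsilon(\calP)=1$ are, up to isomorphism, exactly the operads $\calP_{H,m}$.
\end{itemize}
\end{maintheorem}

For $m=1$, the only operad in (ii) is the associative one. For larger $m$ there can be no finite list: already the case $\varepsilon=1$ is essentially the classification of finite-dimensional Hopf algebras. The value $\varepsilon=0$ occurs for $m=4$. We do not classify the operads with $\varepsilon=0$.

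Our other two results need no general position hypothesis. They allow generators of any positive arity and fields of any characteristic. The weight of a monomial is the number of generators in it, so for binary operads weight $3$ means arity $4$.

\begin{deftheorem}[Theorem \ref{th:deformation}]
Let $\calP$ be a quadratic operad over a commutative local ring, whose components of weight at most $3$ are free modules of finite rank. If the special fibre is Koszul, then all components are free and all fibres are Koszul.
\end{deftheorem}

\begin{fintheorem}[Theorem \ref{th:finiteness}]
For each $N$, the Koszul operads over all fields whose space of generators has dimension at most $N$ and lies in arities $1,\dots,N$ have only finitely many Hilbert series.
\end{fintheorem}

For associative algebras, that is, for operads concentrated in arity $1$, these are the theorems of Drinfeld \cite{Dri} and of Polishchuk and Positselski \cite[Ch.~6]{PP}. Their proofs rest on the description of Koszul algebras by distributive lattices of subspaces. We instead lift the minimal model one weight at a time. This is the familiar method of proving flatness by lifting a resolution, and is close in spirit to the treatment of the Diamond Lemma by Dotsenko and Tamaroff \cite{DT}. Koszul operads with one binary operation have been classified within special families \cite{BD2,Lau}; the Finiteness Theorem applies to all of them at once.

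For nonsymmetric relations, the link between arity $4$ and higher arities is Mac Lane's coherence theorem \cite{ML}; see also Markl and Shnider \cite{MS}. Foissy \cite{Foi1,Foi2} studied the nonsymmetric Koszul operads which arise in this way, including examples coming from Hopf algebras. The correspondence between the pentagon equation and Hopf algebras is due to Baaj and Skandalis \cite{BS}, Davydov \cite{Dav} and Militaru \cite{Mil}. The point of the Main Theorem is that the relations may permute the arguments arbitrarily, so that there is at first neither a planar structure nor a terminating rewriting system. Both the planar structure and the pentagon equation are consequences of the single equality $\dim\calP(4)=24m^3$.

The reason is that $\calP(4)$ is presented by a diagram of vector spaces on the Petersen graph. Cutting this graph into two pentagons gives the bound (i). In the case of equality, the diagram splits into constant diagrams on the twelve pentagons of the graph. In arity $n$ this splitting spreads to $n!/2$ associahedra, which are contractible.

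Of the five operads of \cite{BD}, only the associative one is in general position. Outside general position we explain the role of arity $4$ only for very general members of a family containing a Koszul operad (Corollary \ref{cor:families}).

\subsubsection*{Outline of this paper}

Section \ref{sec:prelim} recalls trees, Koszul operads and associahedra.

Section \ref{sec:general} proves the Deformation and Finiteness Theorems.

Section \ref{sec:technical} proves the inequality in arity $4$ and describes the case of equality.

Section \ref{sec:coherence} passes from arity $4$ to all arities.

Section \ref{sec:classification} defines the trace invariant and relates it to Hopf algebras.

Section \ref{sec:further} lists open problems.

\section{Preliminaries on algebraic operads}\label{sec:prelim}

Our general reference is \cite{LV}. All operads have no operations of arity $0$.

\subsubsection*{Quadratic and Koszul operads}

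We write $\calT(\calE)$ for the free operad on a collection $\calE$, and denote the part of weight $w$ by a superscript $(w)$. A \emph{quadratic operad} over a commutative ring is a quotient $\calP=\calT(\calE)/(\calR)$, where $\bigoplus_n\calE(n)$ is a free module of finite rank and $\calR\subseteq\calT(\calE)^{(2)}$. Over a field, the \emph{Hilbert series} of $\calP$ records the numbers $\dim\calP^{(w)}(n)$.

A quadratic operad over a field is \emph{Koszul} if the following equivalent conditions hold \cite{GK,LV}.
\begin{itemize}
\item[(K1)] In each weight $w$, the homology of the bar complex is concentrated on trees with $w$ vertices.
\item[(K2)] There is a weight-graded quasi-free resolution $(\calT(\calG),\partial)\to\calP$ in which each $\calG^{(w)}$ is finite-dimensional and lies in homological degree $w-1$.
\end{itemize}
In (K2) we may take $\calG^{(1)}=\calE$ and $\calG^{(2)}=\calR$, with $\partial$ the inclusion on $\calR$. Passing from a symmetric operad to the underlying shuffle operad \cite{DK} preserves presentations, dimensions and the bar complex. In positive characteristic, (K2) is understood for shuffle operads.

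\subsubsection*{Trees}

Let $\calP$ be a quadratic operad generated by binary operations. In what follows, a tree is rooted and not planar, its leaves are labelled by $1,\dots,n$, and every vertex has at least two inputs. For a tree $t$ put
\[
\calP_t=\bigotimes_{\text{vertices }v}\calP(\text{inputs of }v).
\]
If $t'$ is obtained from $t$ by contracting internal edges, we say that $t$ \emph{refines} $t'$; composition gives a map $\calP_t\to\calP_{t'}$. The bar complex in arity $n$ is $\bigoplus_t\calP_t$, and its differential is the signed sum of contractions of one edge.

A tree with one ternary vertex and all other vertices binary has three binary refinements. Any two of them are said to differ by a \emph{flip}. A binary tree has two flips at each internal edge. Since $\calP$ is quadratic,
\begin{equation}\label{eq:presentation}
\calP(n)=\bigoplus_{T\text{ binary}}\calP_T\Big/\sum_t\ker\big(\calP_T\oplus\calP_{T'}\oplus\calP_{T''}\to\calP_t\big),
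\end{equation}
where $t$ runs over the trees just described and $T,T',T''$ are the binary refinements of $t$.

\subsubsection*{Lines and associahedra}

A \emph{line} is a linear order on $\{1,\dots,n\}$, $n\ge2$, taken up to reversal. There are $n!/2$ lines, and $S_n$ permutes them transitively. A tree is \emph{compatible} with a line $\ell$ if it can be drawn in the plane with its leaves in the order $\ell$. The trees compatible with $\ell$ index the faces of an associahedron $K_\ell$. This is a convex polytope whose vertices are binary trees, whose edges are flips, and whose two-dimensional faces are squares and pentagons. (These polytopes are the tiles of the real moduli space of stable rational curves \cite{Dev}.)

A line compatible with a binary tree $T$ selects one of the two flips at each internal edge of $T$, namely the one compatible with that line. This gives a bijection between the $2^{n-2}$ lines compatible with $T$ and the ways of choosing a flip at each internal edge. Indeed, once the order of inputs at the lower end of an edge is fixed, the choice of flip is equivalent to the order of inputs at its upper end.

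\section{General results on families of Koszul operads}\label{sec:general}

\subsection{Deformation theorem}

\begin{theorem}\label{th:deformation}
Let $A$ be a commutative local ring with maximal ideal $\mathfrak m$ and residue field $k$. Let $\calP=\calT(\calE)/(\calR)$ be a quadratic operad over $A$. Suppose that $\calP^{(2)}$ and $\calP^{(3)}$ are free $A$-modules and that $\calP\otimes_Ak$ is Koszul. Then every $\calP^{(w)}(n)$ is a free $A$-module, and $\calP\otimes_AK$ is Koszul for every homomorphism from $A$ to a field $K$.
\end{theorem}

\begin{proof}
We work with shuffle operads, and treat each arity separately. Fix a resolution $(\calT(\calG_0),\partial_0)$ of $\calP\otimes k$ as in (K2). We construct free $A$-modules $\calG^{(w)}$ of finite rank, placed in degree $w-1$, and a differential on $\calT(\calG)$ whose reduction modulo $\mathfrak m$ is this resolution. We also show that the complex $\calT(\calG)^{(w)}$ is the direct sum of a contractible complex and of $\calP^{(w)}$ in degree $0$, and that $\calP^{(w)}$ is free. This proves the theorem, because such a decomposition survives every change of rings.

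Since $\calP^{(2)}$ is free, $\calR$ is a free direct summand of $\calT(\calE)^{(2)}$. So we may take $\calG^{(1)}=\calE$ and $\calG^{(2)}=\calR$.

Let $w\ge3$, and suppose that the generators of smaller weight and their differentials have been constructed. Let $F$ be the part of weight $w$ of the dg operad which they generate. A monomial of weight $w$ with $j$ vertices has degree $w-j$. Hence $F$ is a complex of free modules of finite rank in degrees $0,\dots,w-2$, and $H_0(F)=\calP^{(w)}$. The complex $\calT(\calG_0)^{(w)}$ is obtained from $F\otimes k$ by adding $\calG_0^{(w)}$ in degree $w-1$, and it is exact in positive degrees. Therefore
\begin{equation}\label{eq:gap}
H_i(F\otimes k)=0\quad(0<i<w-2),\qquad \partial_0\colon\calG_0^{(w)}\xrightarrow{\ \sim\ }H_{w-2}(F\otimes k).
\end{equation}

Whenever a matrix of the differential of $F$ has an invertible entry, we can split off a summand $A\xrightarrow{1}A$. Thus $F$ is the direct sum of a contractible complex and a complex $F'$ of free modules whose differential vanishes modulo $\mathfrak m$. By \eqref{eq:gap}, $F'$ lies in degrees $0$ and $w-2$.

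We claim that the differential of $F'$ is zero. For $w\ge4$ this holds because the two degrees are not adjacent. For $w=3$, the surjection $F'_0\to\calP^{(3)}$ is an isomorphism modulo $\mathfrak m$. Both modules are free, so it is an isomorphism, and the claim follows.

It follows that $\calP^{(w)}=F'_0$ is free. Let $\calG^{(w)}$ be a copy of $F'_{w-2}$ placed in degree $w-1$, and define $\partial$ on it to be the inclusion into $F$. Its image consists of cycles, so $\partial^2=0$. By \eqref{eq:gap} its reduction is identified with $\partial_0$ on $\calG_0^{(w)}$. Finally, $\calT(\calG)^{(w)}$ is the direct sum of $F'_0$ and a contractible complex, as required.
\end{proof}

\begin{corollary}\label{cor:families}
Let $Z$ be an integral Noetherian scheme. Consider a family of quadratic operads over $Z$ with fixed generators, whose dimensions in weights $2$ and $3$ are constant. If one fibre is Koszul, then the generic fibre is Koszul, and all Koszul fibres have the Hilbert series of the generic fibre. All fibres outside a countable union of proper closed subsets are then Koszul.
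\end{corollary}

\begin{proof}
A coherent sheaf with constant fibre dimension on a reduced scheme is locally free. So Theorem \ref{th:deformation} applies to the local ring of $Z$ at any point with Koszul fibre. This gives the first two assertions. In each weight, the generic fibre of the bar complex is exact in the degrees required by (K1), and hence so are its fibres over a nonempty open set.
\end{proof}

For symmetric operads in characteristic $0$, isotypic components of a free module over a local ring are free, so the Koszul fibres also have the same characters. Each of the four families of relations which are regular in arity $4$ in \cite{BD} contains the standard presentation of the left-nilpotent, associative, Zinbiel or Leibniz operad. The corollary thus accounts for the regularity of a very general member of each family.

\subsection{Finiteness theorem}

\begin{theorem}\label{th:finiteness}
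Fix $N$. The Koszul operads over all fields whose space of generators has dimension at most $N$ and lies in arities $1,\dots,N$ have finitely many Hilbert series. For symmetric operads in characteristic $0$, there are also only finitely many possibilities for the sequence of characters of the $S_n$-modules $\calP^{(w)}(n)$.
\end{theorem}

\begin{proof}
There are finitely many choices for the numbers $\dim\calE(n)$, so we fix them. The spaces of quadratic relations in the free shuffle operad are parametrized by a finite union $Y$ of products of Grassmannians over $\mathbb Z$, which carries a universal quadratic operad. Stratify $Y$ by the fibre dimensions of the coherent sheaves $\calP^{(2)}(n)$ and $\calP^{(3)}(n)$. Take the irreducible components of the strata, with their reduced structures. We obtain finitely many integral Noetherian schemes which cover $Y$ and satisfy the hypothesis of Corollary \ref{cor:families}.

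Dimensions and Koszulness do not change under field extensions. Hence every Koszul operad with the given generators has the Hilbert series of the generic fibre over one of these schemes.

For the second assertion, there are finitely many possibilities for the modules $\calE(n)$, all defined over $\mathbb Q$. We repeat the argument with the Grassmannians of submodules over $\mathbb Q$.
\end{proof}

\section{Main technical result}\label{sec:technical}

From now on, $\calP$ is a quadratic operad over $\FF$ in general position, $W=\calP(2)$ and $d=\dim W=2m$.

\subsection{Halves and transport}

Let $T,T',T''$ be the binary refinements of a tree $t$ as in \eqref{eq:presentation}. Tensoring Definition \ref{def:gp} with the spaces at the other vertices, we see that $\calP_T$, $\calP_{T'}$, $\calP_{T''}$ embed in $\calP_t$, and that $\calP_t$ is the direct sum of their pairwise intersections. In particular, any two of them span $\calP_t$.

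Let $\calP_T^{T'}\subseteq\calP_T$ consist of the elements whose image lies in the image of $\calP_{T'}$. Each internal edge of $T$ thus gives a decomposition into two \emph{halves} of equal dimension, indexed by the two flips at that edge:
\[
\calP_T=\calP_T^{T'}\oplus\calP_T^{T''}.
\]
Matching elements with the same image in $\calP_t$ defines an isomorphism $\calP_T^{T'}\to\calP_{T'}^T$, which we call \emph{transport}. The relations in \eqref{eq:presentation} say exactly that each element of a half equals its transport.

For a line $\ell$ compatible with $T$, let $\calP_T^\ell$ be the intersection of the halves selected by $\ell$ at all internal edges of $T$.

\subsection{The Petersen graph}

Let $n=4$. A tree with one internal edge is determined by the set of leaves above that edge, which has two or three elements. These ten trees are the vertices of a graph $\Gamma$. Its edges are the fifteen binary trees: a binary tree joins the two trees obtained from it by contracting one internal edge. This is the Petersen graph.

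The trees compatible with a line form a pentagon in $\Gamma$, which we identify with that line. The lines $1234$ and $3142$ give the pentagons with consecutive vertices
\[
12,\ 123,\ 23,\ 234,\ 34\qquad\text{and}\qquad 13,\ 134,\ 14,\ 124,\ 24 .
\]
They are disjoint and contain all vertices. The five remaining edges, which we call \emph{spokes}, join the first pentagon to the second, with one spoke at each vertex. Every edge $T$ of $\Gamma$ lies on four pentagons, one for each choice of an adjacent edge at each of its two ends.

Put $D=d^3$. The spaces $\calP_T$ at the edges have dimension $D$, and the spaces $\calP_v$ at the vertices have dimension $3D/2$. After orienting the edges, \eqref{eq:presentation} becomes
\begin{equation}\label{eq:coker}
\calP(4)=\operatorname{coker}\Big(\bigoplus_T\calP_T\longrightarrow\bigoplus_v\calP_v\Big),
\end{equation}
where an element of $\calP_T$ is sent to the difference of its images at the two ends of $T$.

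\subsection{The inequality}

\begin{theorem}\label{th:arity4}
We have $\dim\calP(4)\le3d^3=24m^3$. If equality holds, then:
\begin{itemize}
\item[(a)] For every edge $T$ of $\Gamma$, $\calP_T$ is the direct sum of the four spaces $\calP_T^\ell$.
\item[(b)] If $T,T'$ are consecutive edges of a pentagon $\ell$, then transport maps $\calP_T^\ell$ onto $\calP_{T'}^\ell$.
\item[(c)] The composite of the five transports around $\ell$ is the identity of $\calP_T^\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
The four spaces $\calP_T^\ell$ are the pairwise intersections of the summands of two direct decompositions of $\calP_T$. Their sum is therefore direct, and
\begin{equation}\label{eq:four}
\sum_{\ell\ni T}\dim\calP_T^\ell\le D.
\end{equation}
We attach two spaces to each pentagon, and bound both by means of \eqref{eq:four}.

\smallskip\noindent\emph{Step 1}. Let $Z_\ell$ be the space of families $(x_T)$, where $T$ runs over the edges of $\ell$ and $x_T\in\calP_T$, such that elements on consecutive edges have the same image at the common vertex. Then $x_T\in\calP_T^\ell$. Moreover, any one $x_T$ determines the others, because the maps $\calP_T\to\calP_v$ are injective. So $Z_\ell$ embeds in $\calP_T^\ell$ for each edge $T$ of $\ell$. Since $S_4$ is transitive on pentagons, $p=\dim Z_\ell$ does not depend on $\ell$. By \eqref{eq:four}, we have $p\le D/4$.

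\smallskip\noindent\emph{Step 2}. For a vertex $v$ of $\ell$, let $S(v)$ be the edge at $v$ which does not belong to $\ell$. Let $Q_\ell$ be the space of families of linear forms $\psi_v\in\calP_v^*$, where $v$ runs over the vertices of $\ell$, such that $\psi_v$ vanishes on $\calP_{S(v)}$ and the forms at the two ends of each edge $T$ of $\ell$ have the same restriction $\psi_T$ to $\calP_T$.

Let $T$ be an edge of $\ell$ with ends $v,v'$. If $\psi_T=0$, then $\psi_v=0$, because $\calP_T$ and $\calP_{S(v)}$ span $\calP_v$. Continuing around the pentagon, we see that the whole family is zero. So $Q_\ell$ embeds in the space of linear forms on $\calP_T$ which vanish on $\calP_T^{S(v)}+\calP_T^{S(v')}$. Both summands have dimension $D/2$, so the codimension of their sum is the dimension of their intersection. Hence
\[
\dim Q_\ell\le\dim\big(\calP_T^{S(v)}\cap\calP_T^{S(v')}\big)=\dim\calP_T^{\bar\ell},
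\]
where $\bar\ell$ is the pentagon through $S(v)$, $T$, $S(v')$. The map $\ell\mapsto\bar\ell$ permutes the four pentagons through $T$, and $q=\dim Q_\ell$ does not depend on $\ell$. By \eqref{eq:four}, we have $q\le D/4$.

\smallskip\noindent\emph{Step 3}. Let $\ell$ and $\ell'$ be the two disjoint pentagons above, and orient $\ell$ cyclically. Let $M\subseteq\calP(4)$ be the sum of the images of $\calP_v$ for $v\in\ell$. The restriction of the map in \eqref{eq:coker} to the edges of $\ell$ has kernel $Z_\ell$. Therefore
\[
\dim M\le5\cdot\frac{3D}2-(5D-p)=\frac{5D}2+p .
\]
By \eqref{eq:coker}, a linear form on $\calP(4)$ is a family of forms on the spaces $\calP_v$ which agree along all edges. It vanishes on $M$ if and only if its members at the vertices of $\ell$ are zero. Since the spokes join $\ell'$ to $\ell$, this identifies $(\calP(4)/M)^*$ with $Q_{\ell'}$. We conclude that
\[
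\dim\calP(4)\le\frac{5D}2+p+q\le3D .
\]

If equality holds, then $p=D/4$. By \eqref{eq:four}, every embedding $Z_\ell\to\calP_T^\ell$ is then an isomorphism, and the four spaces $\calP_T^\ell$ span $\calP_T$. This gives (a), (b) and (c).
\end{proof}

\section{From arity 4 to all arities}\label{sec:coherence}

\begin{theorem}\label{th:coherence}
If $\dim\calP(4)=24m^3$, then $\calP$ is regular and Koszul.
\end{theorem}

\begin{proof}
Let $T$ be a binary tree with $n\ge2$ leaves, and let $e\ne e'$ be internal edges. If they have no common vertex, the projections onto their halves act on different tensor factors of $\calP_T$. If they have a common vertex, these projections act on the factor belonging to a subtree with four inputs, and Theorem \ref{th:arity4}(a) applies. In both cases the projections commute. Hence
\begin{equation}\label{eq:split}
\calP_T=\bigoplus_{\ell\text{ compatible with }T}\calP_T^\ell .
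\end{equation}

Let $T'$ be the flip of $T$ at $e$ selected by $\ell$. The internal edges $e'\ne e$ of $T$ correspond to internal edges of $T'$. Transport takes an element of $\calP_T^{T'}$ lying in the half selected by $\ell$ at $e'$ to an element lying in the half selected by $\ell$ at the corresponding edge. For disjoint edges this is clear, and for adjacent edges it is Theorem \ref{th:arity4}(b). So transport maps $\calP_T^\ell$ isomorphically onto $\calP_{T'}^\ell$.

For fixed $\ell$, we now have a vector space at each vertex of $K_\ell$ and an isomorphism along each edge. The composite around a square is the identity, since the two flips involve different tensor factors. The composite around a pentagon is the identity by Theorem \ref{th:arity4}(c). As $K_\ell$ is simply connected, transport identifies all the spaces $\calP_T^\ell$ with a single space $\Pi_\ell$.

Let $t$ be any tree. Applying \eqref{eq:presentation} at each of its vertices, we obtain $\calP_t$ from the sum of the spaces $\calP_T$, over the binary refinements $T$ of $t$, by identifying elements with their transports. These identifications respect \eqref{eq:split}. If $t$ is compatible with $\ell$, its binary refinements compatible with $\ell$ are the vertices of a face of $K_\ell$, and so are connected by flips. Otherwise there are no such refinements. Therefore
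\begin{equation}\label{eq:Pt}
\calP_t=\bigoplus_{\ell\text{ compatible with }t}\Pi_\ell ,
\end{equation}
and the composition maps $\calP_t\to\calP_{t'}$ are the inclusions of summands.

Consequently, the bar complex of $\calP$ in arity $n$ is the direct sum, over all lines $\ell$, of the cellular cochain complexes of $K_\ell$ with constant coefficients $\Pi_\ell$. Each $K_\ell$ is contractible, so the homology is concentrated on binary trees. By (K1), $\calP$ is Koszul.

The group $S_n$ permutes the summands of $\calP(n)=\bigoplus_\ell\Pi_\ell$ transitively. By \eqref{eq:split}, each has dimension $d^{n-1}/2^{n-2}=2m^{n-1}$. Thus $\calP(n)$ is induced from the representation $\Pi=\Pi_{1\cdots n}$ of the group of order two generated by the reversal $\omega$. It remains to show that this representation is free, that is, that $\omega$ has trace zero on $\Pi$.

By \eqref{eq:Pt}, the $S_n$-equivariant map
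\[
W\otimes\calP(n)\to\calP(n+1),\qquad u\otimes f\mapsto u(f(a_1,\dots,a_n),a_{n+1}),
\]
is injective. It identifies $W\otimes\Pi$ with the sum of the two summands belonging to the lines $(1,\dots,n,n+1)$ and $(n,\dots,1,n+1)$. The element $\omega$ interchanges these summands. Hence $d\cdot\tr(\omega|_\Pi)=0$.
\end{proof}

\begin{remark}
Right-normed products need not form a basis, even for an operad of the form \eqref{LR} to which the theorem applies. In the associative operad put $a_1\circ a_2=a_1a_2-\zeta a_2a_1$, where $\zeta$ is a primitive fifth root of unity. The right-normed product of $n$ arguments corresponds to a product of elements $1-\zeta c_k\in\FF S_n$, where $c_k$ is a $k$-cycle and $2\le k\le n$. This product is invertible for $n\le4$ but not for $n=5$. So right-normed products form a basis up to arity $4$ and fail to span in arity $5$. In particular, Theorem \ref{th:coherence} cannot be proved by rewriting with \eqref{LR}.
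\end{remark}

\section{Classification theorem}\label{sec:classification}

In this section $\calP$ is in general position and $\dim\calP(4)=24m^3$.

\subsection{The trace invariant}

Let $s$ be the action of the transposition on $W$. Define two maps $W\otimes W\to\calP(3)$ by
\[
\lambda(u\otimes v)=u(v(a_1,a_2),a_3),\qquad\rho(u\otimes v)=u(a_1,v(a_2,a_3)).
\]
Put $X=\lambda^{-1}(C_1\cap C_3)$ and $X'=\rho^{-1}(C_1\cap C_3)$, and let $\Phi=\rho^{-1}\lambda\colon X\to X'$ be the transport. Interchanging $a_1$ and $a_3$ shows that $X'=(s\otimes s)X$. The complementary halves are $(1\otimes s)X$ and $(1\otimes s)X'$.

Let $E$ be the involution of $W\otimes W$ equal to $1$ on $X$ and to $-1$ on $(1\otimes s)X$. Define $E'$ in the same way from $X'$. Write $E=\sum_iA_i\otimes B_i$, where each of the families $(A_i)$ and $(B_i)$ in $\operatorname{End}(W)$ is linearly independent. Since $E$ anticommutes with $1\otimes s$, we have
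\begin{equation}\label{eq:odd}
sB_is=-B_i,\qquad\tr B_i=0,\qquad E'=\sum_iA_i'\otimes B_i,\quad\text{where }A_i'=-sA_is.
\end{equation}

\begin{definition}
We put $\varepsilon(\calP)=\frac1d\sum_i\tr(A_iB_i)$. Equivalently, $d\,\varepsilon(\calP)$ is the trace of the composite of $E$ with the interchange of the two tensor factors.
\end{definition}

\begin{lemma}\label{lem:legs}
For all $i,j$ we have $[A_i,B_j]=[A_i',B_j]=[A_i,A_j']=0$. On $X$ we have
\begin{align}
\Phi(B_i\otimes1)&=(B_i\otimes1)\Phi,\label{eq:root}\\
\Phi(1\otimes A_i)&=(A_i\otimes1)\Phi,\label{eq:leaf1}\\
\Phi(1\otimes A_i')&=(1\otimes A_i)\Phi.\label{eq:leaf2}
\end{align}
\end{lemma}

\begin{proof}
Consider the five binary trees compatible with $1234$. The decomposition at an internal edge is given by $E$ if the edge is a left input, and by $E'$ if it is a right input. By Theorem \ref{th:arity4}(a), the two involutions of each tree commute. For the trees $((12)3)4$ and $(12)(34)$ this says
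\[
\sum_{i,j}A_i\otimes[B_i,A_j]\otimes B_j=0,\qquad\sum_{i,j}[A_i,A_j']\otimes B_i\otimes B_j=0.
\]
Linear independence and conjugation by $s$ give the three commutation relations. In particular, the operators in \eqref{eq:root}--\eqref{eq:leaf2} preserve the spaces $X$ and $X'$ on which they are to act.

By Theorem \ref{th:arity4}(a) and (b), transport at one internal edge intertwines the involutions at the other. Write the label of the vertex not involved in the flip as the last tensor factor, so that transport is $\Phi\otimes1$. For three of the flips, the involutions before and after transport are as follows:
\[
\begin{array}{lll}
((12)3)4\to(1(23))4\colon\quad&\sum B_i\otimes1\otimes A_i,\quad&\sum B_i\otimes1\otimes A_i;\\[2pt]
((12)3)4\to(12)(34)\colon&\sum1\otimes A_i\otimes B_i,&\sum A_i\otimes1\otimes B_i;\\[2pt]
(1(23))4\to1((23)4)\colon&\sum1\otimes A_i'\otimes B_i,&\sum1\otimes A_i\otimes B_i.
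\end{array}
\]
Linear independence in the last factor gives \eqref{eq:root}--\eqref{eq:leaf2}.
\end{proof}

\begin{lemma}\label{lem:trace}
The matrix $G=(\tr B_iA_j)$ satisfies $G^2=dG$, and $\varepsilon(\calP)\in\{0,1\}$.
\end{lemma}

\begin{proof}
The projection onto $X$ is $(1+E)/2$. So an operator $x\otimes y$ commuting with $E$ has trace
\begin{equation}\label{eq:trace}
\tr_X(x\otimes y)=\frac12\Big(\tr x\,\tr y+\sum_k\tr(xA_k)\tr(yB_k)\Big)
\end{equation}
on $X$. The same formula with $A_k'$ holds for $E'$ and $X'$. By \eqref{eq:root} and \eqref{eq:leaf1}, $\Phi$ intertwines $B_i\otimes A_j$ with $B_iA_j\otimes1$. Since $\tr B_k=0$, the traces of these operators are $\frac12(G^2)_{ij}$ and $\frac d2G_{ij}$. Thus $G/d$ is idempotent, and its trace $\varepsilon(\calP)$ is a nonnegative integer.

Since the $A_i$ commute with the $B_j$, the equation $E^2=1$ implies that $\sum_iA_iB_i$ is an involution of $W$. Its trace $d\,\varepsilon(\calP)$ is therefore at most $d$.
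\end{proof}

\subsection{Hopf algebras}

We use the following theorem of Davydov \cite[\S5]{Dav}; see also \cite{BS,Mil}. Let $U\ne0$ be a finite-dimensional vector space. An invertible operator $\Psi$ on $U\otimes U$ satisfies the pentagon equation
\begin{equation}\label{eq:pentagon}
\Psi_{12}\Psi_{13}\Psi_{23}=\Psi_{23}\Psi_{12}
\end{equation}
if and only if $U$ can be identified with a direct sum of copies of a Hopf algebra $H$ in such a way that $\Psi(u\otimes v)=\sum u_{(0)}\otimes u_{(1)}v$. Every operator of the latter form is invertible.

\begin{theorem}\label{th:classification}
The regular quadratic operads in general position with $\dim\calP(2)=2m$ and $\varepsilon(\calP)=1$ are, up to isomorphism, exactly the operads $\calP_{H,m}$. All other regular quadratic operads in general position have $\varepsilon(\calP)=0$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{lem:trace}. Suppose that $\varepsilon(\calP)=1$, so that $\tr G^2=d\tr G=d^2$. Consider the involutions
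\[
\widetilde E=\sum_iB_i\otimes A_i,\qquad-(1\otimes s)\widetilde E(1\otimes s)=\sum_iB_i\otimes A_i'.
\]
Both commute with $E$. By \eqref{eq:odd} we have $\tr(A_i'B_k)=\tr(A_iB_k)$. So by \eqref{eq:trace}, both have trace $\frac12\tr G^2=\dim X$ on $X$, and both are the identity on $X$. This says that $\widetilde E$ is $1$ on $X$ and $-1$ on $(1\otimes s)X$, that is, $\widetilde E=E$. Hence the $A_i$ and the $B_i$ span the same space $L$. Its elements commute with one another and anticommute with $s$.

Let $J\in L$. Both \eqref{eq:root} and \eqref{eq:leaf1} apply to $J$, and give $J\otimes1=1\otimes J$ on $X$. Conjugating by $1\otimes s$, we get $J\otimes1=-1\otimes J$ on $(1\otimes s)X$. Thus $J^2\otimes1=1\otimes J^2$ on all of $W\otimes W$, and $J^2$ is a scalar. The commuting operators in $L$ are not all nilpotent, since $E^2=1$. So we can choose $J\in L$ with $J^2=1$, and then
\[
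E=E'=J\otimes J.
\]

Put $U=\ker(J-1)$. Then $W=U\oplus sU$ and $X=X'=(U\otimes U)\oplus(sU\otimes sU)$. By \eqref{eq:root}, $\Phi$ preserves $U\otimes U$. Writing $a_1\circ_ua_2=u(a_1,a_2)$ for $u\in U$, we obtain relations
\begin{equation}\label{eq:ns}
a_1\circ_u(a_2\circ_va_3)=\sum(a_1\circ_{u'}a_2)\circ_{v'}a_3,\qquad\sum u'\otimes v'=\Psi(u\otimes v),
\end{equation}
where $\Psi$ is invertible. They generate an $S_3$-module of dimension $6m^2$, so they are all the relations of $\calP$.

Label each operation in a bracketing of $a_1a_2a_3a_4$ by the gap between letters in which it stands. The two routes around the pentagon from the right-normed to the left-normed bracketing act on $U^{\otimes3}$ by the two sides of \eqref{eq:pentagon}. They agree by Theorem \ref{th:arity4}(c). Davydov's theorem now gives $\calP\cong\calP_{H,m}$.

Conversely, take relations \eqref{eq:ns} with $\Psi$ invertible. The component of arity $3$ is the sum of six copies of $U\otimes U$, one for each order of the arguments. The space $C_3$ is the sum of the four copies in which $a_1$ and $a_2$ are adjacent. So the operad is in general position, and $E=J\otimes J$, where $J$ is $1$ on $U$ and $-1$ on $sU$. If \eqref{eq:pentagon} holds, then each order of four arguments contributes $U^{\otimes3}$ to arity $4$. The operad is then regular by Theorem \ref{th:coherence}, and $\varepsilon=\frac1d\tr J^2=1$.
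\end{proof}

The operad determines $J$ up to sign. The operator $\Psi$ determines $H$ as the span of its second tensor factors, with coproduct $h\mapsto\Psi(h\otimes1)\Psi^{-1}$. So each operad comes from at most two Hopf algebras, up to isomorphism. For an odd prime $p$ there are infinitely many nonisomorphic Hopf algebras of dimension $p^4$ \cite{BDG}. Hence for $m=p^4$ there are infinitely many nonisomorphic regular operads of the form \eqref{LR}.

\subsection{Operads with zero trace}

\begin{proposition}
For $m=1$, the only regular quadratic operad in general position is the associative operad.
\end{proposition}

\begin{proof}
If all the $A_i$ are scalars, we may write $E=1\otimes B$. Then \eqref{eq:leaf2} gives $-\Phi=\Phi$, which is impossible. So some $A_i$ is not a scalar. No $B_j$ is a scalar, by \eqref{eq:odd}.

The centralizer of a nonscalar $2\times2$ matrix is spanned by that matrix and the identity. By Lemma \ref{lem:legs}, all the $A_i$ and $B_j$ therefore lie in $\FF\oplus\FF B_1$. Since the $B_j$ are traceless, $E=A\otimes B$ has just one term. We can normalize it so that $A^2=B^2=1$. As $A$ is not a scalar, $A=\pm B$, and so $\varepsilon(\calP)\ne0$. Theorem \ref{th:classification} applies, with $H=\FF$.
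\end{proof}

\begin{example}\label{ex:twisted}
The value $\varepsilon=0$ occurs for $m=4$. Consider pairs consisting of a linear order on $\{1,\dots,n\}$ and a function $\kappa$ from the nonempty intervals of that order to $\mathbb Z/2$. We require that for some $x_i,y_i\in\mathbb Z/2$, the interval with first element $i$ and last element $j$ has value $x_i+y_j$. The function $\kappa$ determines the $x_i,y_i$ up to adding the same constant to all of them. Identify each pair with the pair consisting of the reversed order and $\kappa+1$. Let $\calP(n)$ have the resulting $n!\,4^{n-1}$ classes as a basis.

To substitute a class $g$ for the argument $i$ of a pair $f$, choose the representative of $g$ whose value on the whole set is $\kappa_f(\{i\})$. Normalize it so that its first $x$ is the $x_i$ of $f$; its last $y$ is then $y_i$. Now insert the order and the $x$'s and $y$'s of $g$ in place of $i$. The result is the unique admissible function which restricts to $\kappa_f$ and $\kappa_g$. This rule therefore passes to classes and defines an operad.

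A class is a composite along a given set of arguments exactly when that set is an interval, and the two factors are then unique. So $\calP$ is generated by binary operations and is in general position. The quadratic operad with the same components in arities at most $3$ surjects onto $\calP$. By Theorems \ref{th:arity4} and \ref{th:coherence}, it coincides with $\calP$. Finally, $E=A\otimes B$, where $A$ and $B$ multiply a basis element of $W$, written in the order $12$, by $(-1)^{\kappa(\{1\})}$ and $(-1)^{\kappa(\{1,2\})}$ respectively. These two signs are independent, so $\varepsilon(\calP)=0$.
\end{example}

\section{Further directions}\label{sec:further}

The operads with $\varepsilon=0$ are regular and Koszul, but our description of them stops at Theorem \ref{th:coherence} and Lemma \ref{lem:legs}.

\begin{problem}
Classify the regular operads in general position with $\varepsilon=0$. Must $m$ be divisible by $4$?
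\end{problem}

A converse to Theorem \ref{th:coherence} would reduce Loday's question on the Koszulness of parametrized operads, in general position and for any number of operations, to the computation of a single rank.

\begin{problem}
Does every Koszul operad in general position satisfy $\dim\calP(4)=24m^3$?
\end{problem}

The proof of Theorem \ref{th:finiteness} does not say which components of the strata contain a Koszul point.

\begin{problem}
Determine the finite set of Hilbert series of Koszul operads generated by one binary operation.
\end{problem}

\end{document}
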